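# Dilepton yield and polarization from time-dependent parity breaking in nuclear matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local parity breaking has been proposed as a source of the low-mass dilepton excess in heavy ion collisions, using a rate that holds for a constant Chern–Simons coefficient. We obtain the yield in the same model, to all orders in the pseudoscalar background, for any time dependence, any mixture of isosinglet and neutral isotriplet, and any in-medium spectral function. For narrow lines we give the optimal bound on the broadening caused by a condensate of given total excursion. The parity breaking contribution obeys the Lam–Tung relation for every history and every longitudinal expansion, and it enters a polarization sum rule that transverse flow cannot dilute. The published fit to the NA60 mass spectrum, placed in a boost-invariant fireball without transverse flow, implies an azimuthal coefficient $\nu\le-0.49$. The measured value is $0.03\pm0.15$.

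**Keywords:** local parity breaking, heavy ion collisions, dilepton polarization

## Introduction

Strongly interacting matter may break parity locally, through pseudoscalar condensation at high density [1] or through fluctuations of topological charge [2]. Andrianov, Andrianov, Espriu and Planells [3,4] observed that such local parity breaking (LPB) adds a Chern–Simons (CS) term to the Vector Dominance Model (VDM). A constant CS coefficient $\zeta$ shifts the squared masses of the transverse vector mesons by $\mp\zeta|\vec k|$. They fitted the resulting broad $\rho$ line to the NA60 dimuon excess [5].

Their later work [6,7] developed this rate and proposed new angular variables, arguing that the conventional ones are poorly suited to LPB. It kept $\zeta$ constant and left time dependence, thermal broadening and flow for the future. These omissions matter. The coefficient $\zeta$ is the time derivative of a bounded condensate, which is supposed to form within about one $\rho$ lifetime.

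Memory effects in dilepton emission have been studied numerically for parity-even self-energies [8]. Real photon radiation has been studied for particular time-dependent CS profiles [9]. The polarization of ordinary thermal dileptons in a flowing medium is treated in [10–12], and we use that framework below.

We obtain the following results.

a) The yield for an arbitrary history of the background, Eq. (6). The rate of [3,6] is its stationary isosinglet case, up to the parametrization of the width.

b) An optimal limit on the broadening of a narrow line by a bounded condensate, Eq. (10).

c) Two relations, Eqs. (14) and (17), that express the LPB contribution through conventional angular coefficients and contain no parameter of the background.

d) A test of the fit in [3] against the NA60 angular data [13], Eq. (20).

## VDM and time-dependent LPB

Let $V_a=(\rho^0,\omega)$, $c=(1,\tfrac13)^T/g$ and $\tilde V_a=V_a-e\,c_aA$. The mass and CS terms of [3,4] can be written as

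$$
\mathcal L=\tfrac12 m^2\,\tilde V_{a\mu}\tilde V_a^\mu+\tfrac12\,\hat\zeta_{ab}(t)\,\vec{\tilde V}_a\cdot(\nabla\times\vec{\tilde V}_b),
\qquad
\hat\zeta=\begin{pmatrix}\zeta&\zeta_3\\ \zeta_3&\zeta\end{pmatrix}. \tag{1}
$$

Here $\zeta$ and $\zeta_3$ are proportional to the time derivatives of the isosinglet and isotriplet condensates. We normalize $\zeta$ as in [6], so the value 2 MeV fitted in [3] corresponds to $\zeta=720$ MeV. We require only that the total excursion $\Theta=\int\|\hat\zeta(t)\|\,dt$ be finite.

The hadronic medium is modelled by a linear heat bath at temperature $T$, coupled to $V_a$. It is isotropic and invariant under parity and time reversal. Its self-energy, a symmetric $2\times2$ matrix, is otherwise arbitrary and may include collisional broadening [14]. As in [3], LPB enters only through (1), and we work to leading order in $\alpha$.

For helicity $\epsilon$, momentum $k=|\vec k|$ and invariant mass $M$, the yield is

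$$
\frac{dN_\epsilon}{d^3x\,d^4k}=\frac{\alpha^2L}{6\pi^3M^2}\,S_\epsilon,\qquad
S_\epsilon=\frac{\langle J_\epsilon^\dagger(k_0)J_\epsilon(k_0)\rangle}{e^2}. \tag{2}
$$

The correlator of the current is taken per unit volume, $L=\beta(3-\beta^2)/2$, and $\beta^2=1-4m_\ell^2/M^2$. We denote by $\Delta$ the change caused by LPB.

The CS term contains neither the time components nor the longitudinal parts of the fields, and the bath does not mix helicities. Hence $\Delta S_L=0$ for every history, which extends the constant-$\zeta$ result of [3].

For $\epsilon=\pm1$ put $U(t)=-\epsilon k\hat\zeta(t)$. The two-component meson amplitude $v$ and the current satisfy

$$
v(t)=v_0(t)-\int_{-\infty}^t\!ds\,G(t-s)U(s)v(s),\qquad J=e\,c^T(m^2+U)\,v . \tag{3}
$$

Here $G(k_0)=[k^2+m^2-k_0^2+\Sigma_T]^{-1}$ is the retarded propagator without LPB, and $v_0$ is the equilibrium field. For either sign of $k_0$,

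$$
\langle v_0^\dagger(k_0)v_0(k_0')\rangle=2\pi\delta(k_0-k_0')\,C(k_0),\qquad C=2n(k_0)\,\mathrm{Im}\,G(k_0),
$$

where $n$ is the Bose function. We assume that the equal-time fluctuation $\bar C=\int C\,dk_0/2\pi$ is finite. The spectral representation $G(t)=\frac2\pi\int_0^\infty \mathrm{Im}\,G\,\sin(k_0t)\,dk_0$, valid for $t>0$, then gives $\|G(t)\|\le g_0\equiv\|\frac2\pi\int_0^\infty\mathrm{Im}\,G\,dk_0\|<\infty$.

Let the matrix $\psi_{k_0'}(t)$ solve the first equation of (3) with $v_0$ replaced by $e^{-ik_0't}\,\mathbf 1$, and define

$$
\mathcal T(k_0,k_0')=\int dt\,e^{ik_0t}\,U(t)\,\psi_{k_0'}(t). \tag{4}
$$

The iteration of (3) is time ordered, so the term of $\mathcal T$ with $j$ factors of $U$ has norm at most $g_0^{j-1}(k\Theta)^j/j!$. The series therefore converges at any coupling, and

$$
\|\mathcal T\|\le\left(e^{g_0k\Theta}-1\right)/g_0 . \tag{5}
$$

In frequency space, (3) gives

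$$
\frac{J(k_0)}{e}=m^2c^Tv_0(k_0)+w^T\!\int\frac{dk_0'}{2\pi}\,\mathcal T(k_0,k_0')\,v_0(k_0'),\qquad w^T=c^T[1-m^2G(k_0)] .
$$

Squaring and averaging, we obtain the general result

$$
\boxed{\;\Delta S_\epsilon=2m^2\,\mathrm{Re}\!\left[w^T\mathcal T(k_0,k_0)\,C(k_0)\,c\right]+\int\frac{dk_0'}{2\pi}\,w^T\mathcal T(k_0,k_0')\,C(k_0')\,\mathcal T(k_0,k_0')^\dagger\,w^*\;} \tag{6}
$$

Negative $k_0'$ describes creation of quanta by the condensate, an effect that survives at $T=0$ and is absent from the stationary rate. By (5), the excess is bounded in terms of $\Theta$, however long the medium lives.

Two limits are explicit. For a constant, stable background, $v=(1+GU)^{-1}v_0$. With $G_\epsilon=(G^{-1}+U)^{-1}$, one has $(1+GU)^{-1}\,\mathrm{Im}\,G\,[(1+GU)^{-1}]^\dagger=\mathrm{Im}\,G_\epsilon$, and so

$$
\frac{dN_\epsilon}{d^4x\,d^4k}=\frac{\alpha^2L\,n(k_0)}{3\pi^3M^2}\;c^T(m^2+U)\,\mathrm{Im}\,G_\epsilon\,(m^2+U)\,c . \tag{7}
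$$

For $\zeta_3=0$ this has the poles $m_\epsilon^2=m^2-\epsilon\zeta k$ and the numerator $m_\epsilon^4$ of [3], where the width is instead parametrized by $m_\epsilon^2\Gamma/m$.

For sudden formation, $\hat\zeta\to\hat\theta\,\delta(t)$, all iterations vanish because $G(t)\to0$ as $t\to0$. Then $\mathcal T=-\epsilon k\hat\theta$, and

$$
\Delta S_++\Delta S_-=2k^2\,w^T\hat\theta\,\bar C\,\hat\theta\,w^* .
$$

In this limit the excess shows no splitting: it resonates only at the unshifted poles.

The region between these limits can be described completely when the line is narrow. Take one resonance with energy $E=\sqrt{k^2+m^2}$ and damping rate $\gamma$, and set $\zeta_3=0$. Suppose that $\gamma$, the shift $\dot\varphi\equiv k\zeta/2E$ and the bandwidth of $\zeta$ are small compared with $T$ and $m^2/E$. Their mutual ratios are arbitrary.

To leading order, the envelope of $v$ obeys $\dot a=(-\gamma/2+i\epsilon\dot\varphi)a+\text{noise}$, and the noise is white across the line. White noise is unchanged when multiplied by a phase, so

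$$
\langle a^\dagger(t)a(t+h)\rangle=n(E)\,e^{-\gamma|h|/2}\,e^{i\epsilon[\varphi(t+h)-\varphi(t)]},
$$

as in the Anderson–Kubo theory of line shapes [15]. At $\Omega=k_0-E$, the sum $\Delta S_++\Delta S_-$ is therefore proportional to $-2\int dh\,\cos(\Omega h)\,e^{-\gamma|h|/2}D(h)$, where

$$
D(h)=\int dt\,\{1-\cos[\varphi(t+h)-\varphi(t)]\}=\int d\tau(\Omega')\,(1-\cos\Omega'h). \tag{8}
$$

The second form is Parseval's identity for $e^{i\varphi(t+h)}-e^{i\varphi(t)}$, with the positive measure

$$
d\tau(\Omega')=\left|\int dt\,\dot\varphi\,e^{i\varphi-i\Omega't}\right|^2\frac{d\Omega'}{2\pi\Omega'^2}.
$$

Writing $\mathcal B(\Omega)=\gamma/(\Omega^2+\gamma^2/4)$, we find

$$
\Delta S_++\Delta S_-\propto\int d\tau(\Omega')\,[\mathcal B(\Omega-\Omega')+\mathcal B(\Omega+\Omega')-2\mathcal B(\Omega)]. \tag{9}
$$

Thus any history acts as a mixture of constant backgrounds $\zeta'=2E\Omega'/k$, each lasting for a time $d\tau$. These durations obey

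$$
\boxed{\;\tau(|\zeta'|\ge\zeta_*)\le\frac{\pi c_0}{2}\,\frac{\Theta}{\zeta_*},\qquad c_0=\max_{x>0}\frac{1-\cos x}{x},\qquad\frac{\pi c_0}{2}\simeq1.138\;} \tag{10}
$$

and the constant cannot be lowered.

To prove this, note that $D(h)\le c_0|h|\int|\dot\varphi|\,dt$. We average (8) with the sine weight that Chernykh introduced in approximation theory [16]. For $\delta=k\zeta_*/2E$ and $z=\Omega'/\delta$,

$$
\frac\delta2\int_0^{\pi/\delta}\!dh\,\sin(\delta h)\,(1-\cos\Omega'h)=1+\frac{1+\cos\pi z}{2(z^2-1)} .
$$

This is non-negative for all $z$ and at least 1 for $|z|\ge1$. Since $\frac\delta2\int_0^{\pi/\delta}h\sin(\delta h)\,dh=\pi/2\delta$, Eq. (10) follows.

For optimality, let $x_0\simeq2.33$ be the point where $c_0$ is attained. Let $\varphi$ alternate between $\pm x_0/2$ for a long time $t_0$, with angular frequency just above $\delta$. The oscillating part of $e^{i\varphi}$ has modulus $\sin(x_0/2)$, and all its harmonics lie above $\delta$. Hence $\tau\simeq t_0\sin^2(x_0/2)$ and $\int|\dot\varphi|\,dt\simeq x_0t_0\delta/\pi$, which saturates (10).

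A slowly varying condensate obeys (10) with constant 1, so rapid variation gains at most 14%. The condensate estimated in [3] has $\Theta\simeq360\alpha\simeq2.6$ for its formation, and twice that if it also decays. It could then imitate $\zeta=720$ MeV for at most 1.7 fm, compared with a fireball lifetime of 5–10 fm [6]. This number is only indicative, because such a $\zeta$ lies outside the narrow-line regime.

## LPB and polarization in an expanding fireball

As usual [10–12], we divide the fireball into cells $i$ whose temperature and four-velocity $u_i$ change little during the meson memory time. Each cell has its own arbitrary history $\hat\zeta_i(t)$, homogeneous in its rest frame. No narrow-line approximation is made from here on.

For a pair of four-momentum $q$, the polarization tensor is

$$
W^{\mu\nu}=\sum_i\left[N_{T,i}\,\Pi^{\mu\nu}+(N_{L,i}-N_{T,i})\,\ell_i^\mu\ell_i^\nu\right], \tag{11}
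$$

$$
\Pi^{\mu\nu}=-g^{\mu\nu}+\frac{q^\mu q^\nu}{M^2},\qquad \ell_i=\frac{M}{k_i}\Big(u_i-\frac{u_i\cdot q}{M^2}\,q\Big).
$$

Here $k_i$ is the momentum in the cell frame, and $N_T=(N_++N_-)/2$. The yield per $d^4q$ is $N=\sum_iN_i$, with $N_i=2N_{T,i}+N_{L,i}$. The antisymmetric part of $W$ is omitted because it does not contribute when lepton spins are summed.

In the pair rest frame, the lepton direction $\vec n$ is distributed as $N-\beta^2\,\vec n\cdot W\vec n$. We use the Collins–Soper axes $X,Y,Z$, with $Y$ normal to the plane of the beam and $\vec p_T$. Comparison with

$$
1+\lambda\cos^2\theta+\mu\sin2\theta\cos\phi+\tfrac\nu2\sin^2\theta\cos2\phi
$$

gives

$$
W_{XX}=\frac N3\left[1+\kappa\,\frac{\lambda-\frac32\nu}{3+\lambda}\right],\qquad
W_{YY}=\frac N3\,[1+\kappa\Lambda],\qquad
\Lambda\equiv\frac{\lambda+\frac32\nu}{3+\lambda}, \tag{12}
$$

where $\kappa=(3-\beta^2)/\beta^2$. Possible terms in $\sin\phi$ and $\sin2\phi$ do not affect these diagonal elements.

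Define $N_{\rm LT}=N-2W_{YY}=\frac N3(1-2\kappa\Lambda)$. For massless leptons this equals $N(1-\lambda-2\nu)/(3+\lambda)$, the violation of the Lam–Tung relation [17]. From (11),

$$
N_{\rm LT}=\sum_i\left[N_{L,i}+2d_i(N_{T,i}-N_{L,i})\right],\qquad d_i=\frac{M^2(u_i\cdot Y)^2}{k_i^2}. \tag{13}
$$

The role of the out-of-plane fraction $d_i$ is known from [12,18]. Combining (13) with $\Delta N_{L,i}=0$, we find

$$
\boxed{\;\Delta N_{\rm LT}=\sum_id_i\,\Delta N_i,\qquad 0\le d_i\le\frac{M^2u_{T,i}^2}{p_T^2}\;} \tag{14}
$$

For the bound on $d_i$, let $\phi_i$ be the angle between $\vec u_{T,i}$ and $\vec p_T$. The unit vector in the transverse plane perpendicular to $\vec u_{T,i}$ is purely spatial in the cell frame. Hence $k_i\ge p_T|\sin\phi_i|$, while $|u_i\cdot Y|=u_{T,i}|\sin\phi_i|$.

For any purely longitudinal expansion, all $d_i$ vanish. *The LPB contribution then obeys the Lam–Tung relation exactly, and $N_{\rm LT}(M,p_T,y)$ is independent of the background.*

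Suppose that the cells would be unpolarized without LPB, as in [3], and would give the yield $N_0$. Then $N_{\rm LT}=N_0/3$, and the LPB share of the yield is

$$
\Delta N/N=2\kappa\Lambda . \tag{15}
$$

This can be measured without knowing the normalization or line shape of the ordinary emission. If transverse flow is present with $d_i\le d$, we use $-\frac23N_{0,i}\le\Delta N_i\le2N_{T,i}$ in (14). Equation (15) is then replaced by

$$
1-2d\;\le\;(1-2\kappa\Lambda)\,\frac N{N_0}\;\le\;1-d+3d\,\frac N{N_0}. \tag{16}
$$

Transverse flow thus weakens the test at fixed momentum. There is, however, a moment of the polarization that it cannot weaken.

The anisotropic part $\mathcal A=W-\frac13N\,\Pi$ receives from one cell the traceless tensor $(N_T-N_L)(\frac13\Pi-\ell\ell)$. Integrate it over $d^3q/q_0$ at fixed $M$. The result is traceless and is built from $u$ and the metric, so it equals $a\,(u^\mu u^\nu-\frac14g^{\mu\nu})$.

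Contracting with $u_\mu u_\nu$ and using $u\cdot\Pi\cdot u=(u\cdot\ell)^2=k^2/M^2$ gives

$$
a=-\frac8{9M^2}\int\frac{d^3k}{k_0}\,k^2\,(N_T-N_L).
$$

The trace of the integrated tensor over the two directions transverse to the beam is $a\,(u_T^2+\frac12)$.

The same trace can be measured. The unit vector along $\vec p_T$, projected on the pair rest space, is $(m_T/M)X$, where $m_T^2=M^2+p_T^2$. The integrand is therefore $\mathcal A_{YY}+(m_T^2/M^2)\mathcal A_{XX}$. Inserting (12) and summing over cells, we obtain

$$
\boxed{\;\kappa\!\int\! d^2p_T\,dy\;N\,\frac{p_T^2(\frac32\nu-\lambda)-2M^2\lambda}{3+\lambda}=\frac43\sum_i(1+2u_{T,i}^2)\!\int\!\frac{d^3k}{k_0}\,k^2\,(N_{T,i}-N_{L,i})\;} \tag{17}
$$

This holds for any flow and any locally isotropic emission for which the integrals converge. With boost invariance, both sides are taken per unit rapidity.

Every cell enters with a weight of at least one, so flow enhances its contribution to this moment. LPB changes the last bracket by $\Delta N_i/2$. For small constant $\zeta_i$ in the model of [3], this change is $\zeta_i^2$ times a function whose sign depends only on $M$. Domains with opposite signs of $\zeta$ then add up.

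## The NA60 angular results

NA60 measured $\lambda$ and $\nu$ for the excess dimuons with $0.6<M<0.9$ GeV and $p_T>0.6$ GeV [13]. We first derive what the fit in Fig. 1 of [3] predicts for this window.

We place the thermal source of [3] in a boost-invariant fireball without transverse flow. Integrating over cell rapidities restores the isotropic measure $d^3k/k_0$, so the fitted mass spectrum is unchanged. In GeV units, with $s=M^2$, the yield per $ds\,d^3k$ is proportional to

$$
h(s)\,\frac{n(k_0)}{k_0}\,F(m_\epsilon^2),\qquad F(x)=\frac1{(s/x-1)^2+\eta^2},\qquad h=\Big(1-\frac{4m_\pi^2}{s}\Big)^{3/2}L. \tag{18}
$$

We take $m^2=0.6$, $\eta=\Gamma_\rho/m_\rho=0.192$ and $0.36\le s\le0.81$. At fixed $k$, the cut on $p_T$ does not depend on $s$.

For $\zeta\ge0.72$, the cut implies $\zeta k\ge0.432$. The heavier transverse mode therefore has $m_\epsilon^2\ge1.032$. The lighter one has $m_\epsilon^2\le0.168$, and hence $F<1$. Their sum $F_\Sigma$ satisfies $F_\Sigma\le F(1.032)+1$. We need two further facts.

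First, $N_T<N_L$ throughout the window.

- For $s\le0.6$, we have $F_\Sigma<5.8$ and $2F(0.6)>10.1$.
- For $s\ge0.6$, we have $2F(0.6)>12.5$. If $\zeta k\le0.6$, then $F_\Sigma\le F(1.032)+F(0.168)<12.2$. Otherwise $F_\Sigma\le F(1.2)+1<8.1$.

Second, after integration over the window, $N_T\le N_L/4$ at every $k$. It suffices to show that $F(1.032)+1-\frac12F(0.6)$ has a negative weighted integral. This function changes sign at $s_1\simeq0.403$ and $s_2\simeq0.696$. The primitive of $F(x)$ is $(x/\eta)\arctan[(s/x-1)/\eta]$, which gives the three areas

$$
+0.015,\qquad-1.20,\qquad+0.58 .
$$

Across the window, $h$ increases by a factor below 1.25. For $T\ge0.1$, the factor $n(k_0)/k_0$ decreases by a factor below 14. In units of $h(s_1)\,[n(k_0)/k_0]_{s_2}$, the weighted integral is therefore less than $14\times0.015-1.19+1.25\times0.59<0$. Consequently

$$
N_L-N_T\ge N/2 \tag{19}
$$

for the yields integrated over the window.

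It remains to find the direction of the polarization. For longitudinal flow, $\ell$ lies in the $XZ$ plane, at an angle $\chi$ to $Z$. If $\vartheta$ is the angle between $\vec k$ and the beam in the cell frame, then $\cos^2\chi=M^2\cos^2\vartheta/m_T^2$. The cut selects a symmetric band in $\cos\vartheta$, on which $\langle\cos^2\vartheta\rangle\le\frac13$. Since $M^2/m_T^2\le\frac9{13}$, we have $\langle\cos^2\chi\rangle\le\frac3{13}$ at every $s$ and $k$.

Equations (11) and (12) give, summed over cells and over the window,

$$
\frac{N\nu}{3+\lambda}=-\sum\frac{(N_L-N_T)\sin^2\chi}{\kappa},\qquad
\frac{N\lambda}{3+\lambda}=\sum\frac{(N_L-N_T)(1-3\cos^2\chi)}{2\kappa}.
$$

For muons in this window $\kappa\le2.425$. Using $N_T<N_L$ and (19), we obtain $\nu/(3+\lambda)\le-0.1586$ and $\lambda/(3+\lambda)\ge0.0317$. Therefore

$$
\boxed{\;\lambda\ge0.098,\qquad\nu\le-0.49\;} \tag{20}
$$

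The table compares these bounds with two of the three analyses in [13]. The remaining analysis gives $\lambda=-0.13\pm0.12$ and $\nu=0.05\pm0.15$.

| | $\lambda$ | $\nu$ | distance of $\nu$ from the bound |
|---|---|---|---|
| LPB fit of [3] | $\ge0.098$ | $\le-0.49$ | |
| NA60, two-dimensional fit | $-0.19\pm0.12$ | $0.03\pm0.15$ | $3.5\sigma$ |
| NA60, inclusive distributions | $-0.15\pm0.09$ | $0.00\pm0.12$ | $4.1\sigma$ |

The errors are statistical. Enlarging them by 20% for systematics, as estimated in [13], gives $2.9\sigma$ and $3.4\sigma$. The measured $\lambda$ also lies on the wrong side of its bound. The reason is that a splitting large enough to broaden the line removes the transverse mesons from the $\rho$ window and leaves the longitudinal ones behind.

Equation (15) gives a weaker test that applies to every history and every longitudinal flow. We use the two-dimensional fit, treat its errors as independent and set $\kappa=2.24$, its value at the pole. The result is

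$$
\Delta N/N=-0.2\pm0.4,
$$

whereas (19) corresponds to $\Delta N/N\le-1$. The data for $0.4<M<0.6$ GeV are not yet precise enough to give a useful limit.

We conclude that the conventional angular coefficients are sensitive to LPB, and that they disfavour the published fit in the setting described above. They do not exclude LPB itself. A smaller or shorter-lived background remains possible, and transverse flow would dilute (20). The angular data are also integrated over centrality, while the fit refers to central collisions. A measurement of $\lambda$ and $\nu$ down to low $p_T$ would remove the flow ambiguity through (17), and could be compared with (6) for any proposed history of the condensate.
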